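\documentclass{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
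\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}
\newcommand{\map}{\underline{\mathrm{map}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EF}{\widetilde{E\mathcal{F}}}
\newcommand{\einfty}{\mathbb{E}_\infty}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Glo}{\mathrm{Glo}_{\mathrm{fab}}}
\newcommand{\q}{/\!/}

\begin{document}
\title{Family completion for tempered cohomology\\ over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tokic proved a family completion theorem for the tempered cohomology of finite groups over noetherian $\einfty$-rings and locally noetherian geometric stacks.
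We prove it over every $\einfty$-ring and every stack.
Over rings we also extend it from finite groups to $\pi$-finite spaces and to cocompact proper actions of discrete groups.
The main input is that the affinization map of the tempered character stack is a homeomorphism.
For finite groups we compare the algebraic and topological filtrations up to a linear reindexing, which gives the pro-isomorphism of Adams, Haeberly, Jackowski, and May for all noetherian tempered theories.
Finally, we answer Tokic's question whether family completion over a $0$-affine base is completion at an ideal.
It is for equivariant topological modular forms, and it is not for a base built from a Shimura curve.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group.
Atiyah and Segal \cite{AS} proved that $\KU^*(BG)$ is the completion of $\KU_G^*(*)$ at the augmentation ideal.
Adams, Haeberly, Jackowski, and May \cite{AHJM} extended this to every family $\F$ of subgroups.
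For a finite $G$-CW complex $Y$ they identify the equivariant $K$-theory of $Y\times E\F$ with a completion of $\KU_G^*(Y)$, and they do so at the level of pro-groups.
L\"uck and Oliver \cite{LO} proved a version for proper actions of infinite discrete groups.

Lurie's tempered cohomology \cite{Ell3} generalizes equivariant $K$-theory.
Its input is an oriented $\PP$-divisible group $\G$ over an $\einfty$-ring $R$.
Lurie proved completion theorems for abelian groups over any $R$ \cite[\S4.6]{Ell3}, and for the trivial family in a finite group over noetherian $R$ \cite[\S4.9]{Ell3}.
Konovalov and Prikhodko \cite[thm.~B]{KP} have an analogue of the first of these for compact abelian Lie groups.

The work closest to ours is that of Tokic \cite{Tok}.
He treats all families in all finite groups, assuming that $R$ is noetherian (his theorem A), or that the base is a colimit of noetherian affines along flat maps (his theorem C).
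He also points out two things which his method leaves open.
It does not compare the filtrations on the two completions, so it does not recover the full statement of \cite{AHJM}.
And over a $0$-affine base, such as the moduli stack of oriented elliptic curves, it does not decide whether the completion comes from an ideal; see the last remark of \cite[\S3.3]{Tok}.

We remove the hypotheses on the base and settle both points.

\subsection{Main results}

Let $\G$ be an oriented $\PP$-divisible group over an \emph{arbitrary} $\einfty$-ring $R$.
Write $R_\G^X$ for the tempered cohomology of an orbispace $X$, and $R(\G)_G$ for the genuine $G$-spectrum which represents it on $G$-spaces.
Put
\[I_\G(\F)=\bigcap_{H\in\F}\ker\bigl(\pi_0R(\G)^G\to\pi_0R(\G)^H\bigr).\]
As in \cite{Tok}, $\RR(-)$ denotes the recollement attached to an idempotent algebra, or to an ideal which is finitely generated up to radical.

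\begin{introthm}[Theorem \ref{thm:affine}]
For every finite group $G$ and every family $\F$, the ideal $I_\G(\F)$ has the same radical as a finitely generated ideal.
The recollements $\RR(\EF)$ and $\RR(I_\G(\F))$ agree on $\Mod_{R(\G)_G}(\Sp_G)$.
In particular, for every $R(\G)_G$-module $N$,
\[N^\wedge_{I_\G(\F)}\simeq\map(E\F_+,N).\]
\end{introthm}

Our proof applies to many orbispaces besides $\B G$.
Say that an orbispace is \emph{of finite type} if it can be built from $\pi$-finite spaces by finite colimits.
An example is $Y\q\Gamma$, for a discrete group $\Gamma$ and a finite proper $\Gamma$-CW complex $Y$.
Definition \ref{def:family} introduces families $\F$ on an orbispace $X$, and subobjects $X_\F\subset X$ which generalize $E\F\q G\subset\B G$.

\begin{introthm}[Theorems \ref{thm:homeo} and \ref{thm:orbi}]
Let $X$ be an orbispace of finite type.
\begin{enumerate}
\item The natural map
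\[\colim_{\B H\to X,\ H\text{ abelian}}\Spec\pi_0R_\G^{\B H}\longrightarrow\Spec\pi_0R_\G^X\]
is a homeomorphism.
\item Let $\F$ be a family on $X$.
The elements of $\pi_0R_\G^X$ which become nilpotent on every member of $\F$ form the radical of a finitely generated ideal $J$.
For every orbispace $Y$ over $X$,
\[(R_\G^Y)^\wedge_J\simeq R_\G^{Y\times_XX_\F}.\]
\end{enumerate}
\end{introthm}

To compare filtrations, let $E_n\F$ be the $n$-fold join of $\coprod_{H\in\F}G/H$, so that $E\F=\colim_nE_n\F$.
Call a tower $(F_n)_{n\geq1}$ \emph{linearly null} if there is an integer $c\geq1$ such that $F_{cn}\to F_n$ is null for all $n$.
A map of towers of abelian groups is a \emph{linear pro-isomorphism} if its kernel and cokernel are linearly null.

\begin{introthm}[Theorem \ref{thm:filtered}]
Put $A=R(\G)_G$ and $I=I_\G(\F)$.
The tower $\map(E_n\F_+,A)$ is connected to a Koszul tower for $I$ by maps with linearly null fibres.
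If $R$ is noetherian, then for every finite $G$-CW complex $Y$ and every $j$,
\[\{A_G^j(Y)/I^nA_G^j(Y)\}_n\longrightarrow\{A_G^j(Y\times E_n\F)\}_n\]
is a linear pro-isomorphism.
\end{introthm}

The linear rate is best possible, and the last assertion can fail for non-noetherian $R$ (remark \ref{rmk:sharp}).

Over a stack $M$, the role of $\Spec R_\G^{\B G}$ is played by a stack $\G(\B G)$ which is affine over $M$.
Let $V_\G(\F)\subset|\G(\B G)|$ be the union of the images of the $|\G(\B H)|$ for $H\in\F$.

\begin{introthm}[Theorem \ref{thm:stack}, corollary \ref{cor:tmf}, and theorem \ref{thm:counter}]\leavevmode
\begin{enumerate}
\item Over every stack $M$, the subset $V_\G(\F)$ is closed and defines a recollement.
This recollement agrees with $\RR(\EF)$ on $\Mod_{\OO_M(\G)_G}(\Sp_G\otimes\QCoh(M))$.
\item Theorems A and C, including the pro-isomorphism, hold for $\TMF_G$ and the ideal $\bigcap_{H\in\F}\ker(\pi_0\TMF^G\to\pi_0\TMF^H)$.
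In particular, if $I$ is the augmentation ideal, then
\[\TMF_G^j(*)^\wedge_I\cong\TMF^j(BG).\]
\item For every prime $p$ there is an oriented $\PP$-divisible group over a $0$-affine, locally noetherian geometric stack for which Borel completion for $C_p$ is not completion at any ideal of the degree zero coefficient ring.
\end{enumerate}
\end{introthm}

We do not treat compact Lie groups of positive dimension, which \cite{AHJM} allow in the case of $K$-theory.

\subsection{Proof ideas}

A check on geometric fixed points reduces theorem A to finding finitely many elements of $\pi_0R_\G^{\B G}$ with a prescribed vanishing locus on each abelian subgroup.
These are supplied by theorem B(1).
Statements of that shape go back to Segal \cite{Seg} and Quillen \cite{Qui}.
For versions for equivariant ring spectra under finiteness hypotheses, see \cite{MNN19,BCHNP}.

We deduce theorem B(1) from two applications of Lurie's base change theorem.
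Units in a limit of $\einfty$-rings are detected termwise, and after base change to a polynomial ring this detects nilpotent elements.
Idempotents in such a limit can be constructed termwise, and after base change to a henselization they separate points.
No induction over subgroups is needed.
Nor are the complete local rings and connected-\'etale sequences used in \cite{Tok}.

Theorem C combines the nilpotence exponents of Mathew, Naumann, and Noel \cite{MNN17} with the Koszul description of completion due to Greenlees and May \cite{GM}.
For $\TMF$ we descend equations for $V_\G(\F)$ along level structures.
The counterexample uses a proper family of $p$-divisible groups whose \'etale height jumps.
Properness leaves too few functions to cut out the zero section.

\subsection{Outline}

Section \ref{sec:rec} contains the arguments which work for any commutative $G$-ring spectrum.
In section \ref{ssec:support} we determine the Zariski spectra of tempered cohomology rings.
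Section \ref{ssec:affine} proves the completion theorems over rings, and section \ref{ssec:stacks} those over stacks.
The counterexample is in appendix \ref{sec:shimura}.

\subsection{Conventions}

Categories are $\infty$-categories, and stacks are those of \cite{BDL25}, as in \cite{Tok}.
A stack $M$ is $0$-affine if global sections give an equivalence $\QCoh(M)\simeq\Mod_{\Gamma(M,\OO)}$.
An $\einfty$-ring $R$ is noetherian if $\pi_0R$ is noetherian and each $\pi_jR$ is a finitely generated $\pi_0R$-module.
Completions of spectra are derived, as in \cite[\S7.3]{SAG}.
Families may be empty, and $\widehat H$ is the Pontryagin dual of $H$.

\section{Prerequisites about recollements}\label{sec:rec}

\subsection{Recollements associated to ideals and families}

We recall some material from \cite[\S7]{SAG} and \cite[\S2]{Tok}.
An idempotent algebra $e$ in a presentably symmetric monoidal stable category determines a recollement $\RR(e)$.
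An object $N$ is nilpotent if $e\otimes N=0$, local if $N\to e\otimes N$ is an equivalence, and complete if $\map(e,N)=0$.
We have $\RR(e)\simeq\RR(e')$ exactly when both maps $e\to e\otimes e'\leftarrow e'$ are equivalences.
This can be tested on a jointly conservative collection of symmetric monoidal functors.

For an ideal $J=(x_1,\dots,x_r)$ in $\pi_0\mathrm{end}(\mathbf 1)$, with $r\geq1$, let $L_J$ be the cofibre of
\[\bigotimes_i\fib(\mathbf 1\to\mathbf 1[x_i^{-1}])\longrightarrow\mathbf 1,\]
and put $\RR(J)=\RR(L_J)$.
The algebra $L_J$ depends only on $\sqrt J$, is compatible with symmetric monoidal left adjoints, and satisfies $L_{JJ'}\simeq L_J\otimes L_{J'}$.
The \emph{Koszul tower} is $K_n=\bigotimes_i\mathbf 1/x_i^n$.
The fibre of $\mathbf 1\to L_J$ is the colimit of the duals $\Sigma^{-r}K_n$, so $N^\wedge_J\simeq\lim_nN\otimes K_n$.

Each $\mathbf 1/x_i^n$ has a filtration with $n$ layers $\mathbf 1/x_i$.
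Tensoring these filtrations shows:
\begin{equation}\label{eq:layers}
K_n\text{ has a filtration with at most }rn\text{ layers, each a finite sum of copies of }K_1.
\end{equation}

For the rest of this section fix a finite group $G$, a family $\F$, and $A\in\CAlg(\Sp_G)$.
We work in $\Mod_A(\Sp_G)$ and put $I=I_A(\F)=\bigcap_{H\in\F}\ker(\pi_0A^G\to\pi_0A^H)$.

\begin{definition}
An ideal $J=(x_1,\dots,x_r)\subset\pi_0A^G$ is \emph{adapted} to $\F$ if $J\subset I$ and $\Phi^HK_1=0$ for all $H\notin\F$.
\end{definition}

\begin{lemma}\label{lem:criterion}
If $J$ is adapted to $\F$, then $\RR(J)\simeq\RR(A\otimes\EF)$.
\end{lemma}
\begin{proof}
For $H\in\F$, each $A[x_i^{-1}]$ restricts to zero on $H$, so $\Phi^HL_J=0$.
For $H\notin\F$, all $\Phi^HK_n$ vanish by \eqref{eq:layers}, so $\Phi^HA\to\Phi^HL_J$ is an equivalence.
The algebra $A\otimes\EF$ has the same two properties.
Hence the maps from both algebras to their tensor product are equivalences on all geometric fixed points.
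\end{proof}

\subsection{Comparing the two towers}

Put $T=\coprod_{H\in\F}G/H$ and $P_n=\map(E_n\F_+,A)$.
Let $\widetilde T$ be the cofibre of $T_+\to S^0$, and let $\epsilon:D\to\mathbb S$ be the dual of $S^0\to\widetilde T$ in $\Sp_G$.
The cofibre of $E_n\F_+\to S^0$ is $\widetilde T^{\wedge n}$.
Thus $\EF=\colim_n\widetilde T^{\wedge n}$, and $P_n$ is the cofibre of $\epsilon^{\otimes n}\otimes A$.

Following \cite{MNN17}, say that an $A$-module $N$ has \emph{exponent at most $e$} if the module map $\epsilon^{\otimes e}\otimes N$ is null.
In that case $N$ is a retract of $P_e\otimes_AN$.

\begin{lemma}\label{lem:exponent}\leavevmode
\begin{enumerate}
\item A compact module $N$ with $N\otimes\EF=0$ has finite exponent.
\item If $N'\to N\to N''$ is a cofibre sequence whose outer terms have exponents at most $e'$ and $e''$, then $N$ has exponent at most $e'+e''$.
\item Consider $m$ composable filtered maps between modules with $m$-layer filtrations.
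If each map is null on every layer, then the composite of the underlying maps is null.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), compactness makes $N\to N\otimes\widetilde T^{\wedge e}$ null for some $e$. Now use the duality between $\widetilde T$ and $D$.
For (2), the map $\epsilon^{\otimes e''}\otimes N$ factors through $N'$.
By naturality, this factorization becomes null when precomposed with $e'$ further copies of $\epsilon$.
For (3), the restriction of each map to the $j$-th filtration stage factors through the $(j-1)$-st stage of its target.
\end{proof}

The module $P_n$ has $n$ layers $D^{\otimes j}\otimes\map(T_+,A)$, where $0\leq j<n$.
Each element of $I$ acts as zero on them.
By lemma \ref{lem:exponent}(3), each element of $I^n$ acts as zero on $P_n$.

\begin{proposition}\label{prop:towers}
Let $J$ be adapted to $\F$, and put $Q_n=P_n\otimes_AK_n$.
Then both maps of towers $P_n\to Q_n\leftarrow K_n$ have linearly null fibres.
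\end{proposition}
\begin{proof}
Since $J$ is adapted, $K_1\otimes\EF=0$.
So $K_1$ has exponent at most $e$ for some $e$.
By \eqref{eq:layers}, $K_n$ has exponent at most $ern$.
The fibre of $K_n\to Q_n$ is $D^{\otimes n}\otimes K_n$.
For $c=1+er$, its transition map from stage $cn$ to stage $n$ factors through $D^{\otimes cn}\otimes K_n\to D^{\otimes n}\otimes K_n$, which is null.

The cofibre of $P_n\to Q_n$ is $P_n\otimes_A(K_n/A)$.
The cubical filtration of $K_m$ gives $K_m/A$ a filtration with $r$ layers.
The $j$-th layer is a sum of copies of $\Sigma^jA$, indexed by the $j$-element subsets $U\subset\{1,\dots,r\}$.
On the summand $U$, the map $K_{m+n}\to K_m$ is multiplication by $\prod_{i\in U}x_i^n\in I^n$.
It therefore becomes null on each layer after tensoring with $P_n$.
By lemma \ref{lem:exponent}(3), the map
\[P_n\otimes_A(K_{(r+1)n}/A)\longrightarrow P_n\otimes_A(K_n/A)\]
is null.
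The transition map from stage $(r+1)n$ to stage $n$ factors through it.
\end{proof}

\begin{proposition}\label{prop:progroups}
Suppose that $S=\pi_0A^G$ is noetherian, and that $J$ is adapted to $\F$ with $\sqrt J=\sqrt I$.
Let $N$ be an $A$-module such that each $\pi_j^GN$ is finitely generated over $S$.
Then for each $j$ the map
\[\{\pi_j^GN/I^n\pi_j^GN\}_n\longrightarrow\{\pi_j^G(N\otimes_AP_n)\}_n\]
is a linear pro-isomorphism.
\end{proposition}
\begin{proof}
Linearly null towers of abelian groups form a Serre class.
Hence linear pro-isomorphisms satisfy two-out-of-three.
Write $x^{[n]}=(x_1^n,\dots,x_r^n)$.

We first show that for a finitely generated $S$-module $V$ and $i>0$, the Koszul homology tower $H_i(x^{[n]};V)$ is linearly null.
This is the usual Artin--Rees argument, with the indices recorded.
Regard $V$ as a module over $S'=S[u_1,\dots,u_r]$ by $u_a\mapsto x_a$, and put $\mathfrak u=(u_1,\dots,u_r)$.
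Then $H_i(x^{[n]};V)=\Tor_i^{S'}(V,S'/u^{[n]})$, compatibly in $n$.

Choose a resolution $(F_\bullet,\partial)$ of $V$ by finite free $S'$-modules.
By Artin--Rees there is a $d$ with $\mathfrak u^{m+d}F_{i-1}\cap\partial F_i\subset\mathfrak u^m\partial F_i$ for all $m$.
An element of $F_i$ which is a cycle modulo $\mathfrak u^{m+d}$ therefore lies in $\mathfrak u^mF_i+\partial F_{i+1}$.
So $S'/\mathfrak u^{m+d}\to S'/\mathfrak u^m$ induces zero on $\Tor_i^{S'}(V,-)$.
The claim follows from the inclusions
\[u^{[rn+d]}\subset\mathfrak u^{rn+d}\subset\mathfrak u^{rn}\subset u^{[n]}.\]

The cubical filtration gives a spectral sequence $H_i(x^{[n]};\pi_j^GN)\Rightarrow\pi_{i+j}^G(N\otimes_AK_n)$.
It is natural in $n$ and concentrated in $0\leq i\leq r$.
By the claim, for $V=\pi_j^GN$ the edge map
\begin{equation}\label{eq:edge}
V/x^{[n]}V\longrightarrow\pi_j^G(N\otimes_AK_n)
\end{equation}
is a linear pro-isomorphism.
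By proposition \ref{prop:towers}, so is its composite with the map to $\pi_j^G(N\otimes_AQ_n)$.
That composite also factors as
\[V/x^{[n]}V\to V/I^nV\to\pi_j^G(N\otimes_AP_n)\to\pi_j^G(N\otimes_AQ_n).\]
The last map is a linear pro-isomorphism by proposition \ref{prop:towers}.
The first is one too: we have $I^a\subset J$ for some $a$, and then $I^{arn}\subset x^{[n]}$.
Hence so is the middle map.
\end{proof}

\section{Tempered cohomology}\label{sec:tempered}

Let $\Glo$ be the category of spaces $\B H$ with $H$ a finite abelian group.
As in \cite[\S3]{Ell3}, an \emph{orbispace} is a presheaf of spaces on $\Glo$.
We regard a $\pi$-finite space $F$ as the orbispace $\Map(-,F)$.
The orbispaces \emph{of finite type} form the smallest full subcategory which contains these and is closed under finite colimits.

For a discrete group $\Gamma$ and a proper $\Gamma$-CW complex $Y$ there is an orbispace $Y\q\Gamma$.
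Its value on $\B H$ lies over $\Map(\B H,B\Gamma)$, with fibre $Y^{\alpha(H)}$ over $\alpha:H\to\Gamma$.
This construction preserves homotopy colimits, and takes an orbit with stabilizer $G$ to $\B G$.
So it takes finite complexes to orbispaces of finite type.

Fix an oriented $\PP$-divisible group $\G$ over an $\einfty$-ring $R$, and let $\G^\heartsuit$ be the underlying $\PP$-divisible group over $\pi_0R$.
Abbreviate $\OO_R(X)=\pi_0R_\G^X$.
We use the following known facts, none of which needs $R$ to be noetherian.

\begin{itemize}
\item[(T1)] The functor $X\mapsto R_\G^X$ takes colimits to limits of $\einfty$-$R$-algebras.
For abelian $H$, the algebra $R_\G^{\B H}$ is finite flat (that is, finitely generated projective) over $R$, and $\Spec\OO_R(\B H)=\Hom(\widehat H,\G^\heartsuit)$, naturally in $H$ \cite[\S3.5, cons.~4.0.3]{Ell3}.
\item[(T2)] For $R\to R'$ and $\pi$-finite $X$, the map $R'\otimes_RR_\G^X\to(R')_\G^X$ is an equivalence \cite[thm.~4.7.1]{Ell3}.
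By exactness, the same holds for $X$ of finite type.
\item[(T3)] Let $H_0\subset H$ be finite abelian groups with $H/H_0$ of prime order.
Let $I_{H_0}$ be the finitely generated ideal $\ker(\OO_R(\B H)\to\OO_R(\B H_0))$.
Then $R_\G^{\B H}\to(R_\G^{\B H_0})^{h(H/H_0)}$ is the $I_{H_0}$-completion, and the Tate construction $(R_\G^{\B H_0})^{t(H/H_0)}$ is $I_{H_0}$-local \cite[\S4.6]{Ell3}.
\item[(T4)] For $\G$ over any stack $M$ and any finite group $G$, there is a commutative algebra $\OO_M(\G)_G$ in $\Sp_G\otimes\QCoh(M)$, compatible with base change in $M$.
For $M=\Spec R$ we denote it by $R(\G)_G$.
It represents $Y\mapsto R_\G^{Y\q G}$, and $\Phi^HR(\G)_G=0$ for nonabelian $H$.
See \cite[props.~5.2.6, 5.3.3, 5.4.4]{BDL26} and the summary in \cite[\S3.3]{Tok}.
\end{itemize}

Over an affine base we use only the representability and vanishing statements of (T4).
Our results therefore apply equally to the genuine refinement of Gepner, Linskens, and Pol \cite{GLP}, which is the one used in \cite[thm.~A]{Tok}.

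\subsection{Theory of support}\label{ssec:support}

In this subsection $H$ always denotes a finite abelian group.
For an orbispace $X$, define the topological space
\[|\G\{X\}|=\colim_{t:\B H\to X}\Spec\OO_R(\B H).\]
For $X=\B G$ this is the space underlying the character stack of \cite{Tok}.
It comes with an affinization map $a:|\G\{X\}|\to\Spec\OO_R(X)$.

\begin{lemma}\label{lem:cover}
If $X$ is of finite type, there are finitely many maps $t_i:\B H_i\to X$ such that $\coprod_i\Spec\OO_R(\B H_i)\to|\G\{X\}|$ is surjective.
\end{lemma}
\begin{proof}
For each prime $\ell$, the height of $\G_{(\ell)}$ is locally constant on the quasi-compact space $\Spec\pi_0R$.
Let $h_\ell$ be an upper bound for it, and put
\[\Lambda=\bigoplus_\ell(\Q_\ell/\Z_\ell)^{h_\ell},\qquad\Pi=\widehat\Lambda=\prod_\ell\Z_\ell^{h_\ell}.\]
For a torsion abelian group $\Lambda'$, consider the set $\chi(X,\Lambda')=\colim_{\B H\to X}\Hom(\widehat H,\Lambda')$.
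We have
\[\chi(X,\Lambda)\cong\colim_n\pi_0X(\B(\Pi/n)),\]
because both sides preserve colimits in $X$ and agree on representables.

This set is finite when $X$ is $\pi$-finite; compare \cite[\S3.4]{Ell3}.
Indeed, $\Pi$ has only finitely many continuous homomorphisms to a given finite group.
At each later stage of the Postnikov tower of $X$, the classes of lifts, if there are any, form a torsor under a continuous cohomology group of $\Pi$ with finite coefficients, and such a group is finite.
Taking finite colimits, we see that $\chi(X,\Lambda)$ is finite for all $X$ of finite type.
Choose finitely many $t_i$ on which all its elements are represented.

Let $\mathfrak p\in\Spec\pi_0R$, and let $k$ be an algebraic closure of its residue field.
The group $\G^\heartsuit(k)$ is a divisible torsion group of $\ell$-corank at most $h_\ell$, so it is a retract of $\Lambda$.
Thus all elements of $\chi(X,\G^\heartsuit(k))$ are also represented on the $t_i$.
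By (T1), this set surjects onto the fibre of $|\G\{X\}|$ over $\mathfrak p$.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $X$ be of finite type and $y\in\OO_R(X)$.
If $t^*y$ is nilpotent for every $t:\B H\to X$, then $y$ is nilpotent.
\end{lemma}
\begin{proof}
Let $R'=R\otimes\Sigma^\infty_+\mathbb N$.
By (T2), $\OO_{R'}(X)$ is the polynomial ring $\OO_R(X)[u]$.
The element $1-uy$ acts invertibly on each $(R')_\G^{\B H}$, and hence on their limit $(R')_\G^X$.
So $1-uy$ is a unit of $\OO_R(X)[u]$.
Its inverse $\sum_nu^ny^n$ is then a polynomial, which means that $y$ is nilpotent.
\end{proof}

\begin{theorem}\label{thm:homeo}
If $X$ is of finite type, then $a:|\G\{X\}|\to\Spec\OO_R(X)$ is a homeomorphism.
\end{theorem}
\begin{proof}
Choose $t_i$ as in lemma \ref{lem:cover}, and consider $\rho:\OO_R(X)\to\prod_i\OO_R(\B H_i)$.
An element of $\ker\rho$ vanishes at all points of $|\G\{X\}|$.
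Its pullback along every $t$ is therefore nilpotent, so it is nilpotent by lemma \ref{lem:nil}.
The map $\rho$ is finite, since its target is already finite over $\pi_0R$.
Hence $\Spec\rho$ is closed and surjective.
It is the composite of a continuous surjection onto $|\G\{X\}|$ with $a$, so $a$ is closed and surjective.

For injectivity it suffices to consider the fibres over a point $\mathfrak p\in\Spec\pi_0R$.
\'Etale $\pi_0R$-algebras lift uniquely to \'etale $R$-algebras \cite[\S7.5]{HA}.
Taking a filtered colimit, we obtain a flat $R$-algebra $R'$ such that $\pi_0R'$ is the henselization of $\pi_0R$ at $\mathfrak p$.
By (T2) and flatness, $\OO_{R'}(X)=\pi_0R'\otimes_{\pi_0R}\OO_R(X)$, and likewise for each $\B H$.
Henselization preserves the residue field, so passing to $R'$ does not change the map on fibres over $\mathfrak p$.
We may thus assume that $\pi_0R$ is henselian local with maximal ideal $\mathfrak p$.

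Now each $\OO_R(\B H)$ is a finite product of local rings, and its maximal ideals are its primes over $\mathfrak p$.
So its idempotents correspond, naturally in $H$, to subsets of its fibre over $\mathfrak p$.
For any $\einfty$-ring $C$, the space $\Map_{\CAlg}(\mathbb S\times\mathbb S,C)$ is the discrete set of idempotents of $\pi_0C$, because $\mathbb S\times\mathbb S$ is \'etale over $\mathbb S$.
Taking idempotents therefore commutes with limits of $\einfty$-rings.

It follows that every subset of the fibre of $|\G\{X\}|$ over $\mathfrak p$ has its characteristic function given by an idempotent of $\OO_R(X)$.
Hence distinct points of this fibre have distinct images under $a$.
\end{proof}

We now identify $|\G\{X\}|$ with $\Spec\OO_R(X)$ for $X$ of finite type, and describe the closed subsets which belong to families.

A point $x\in\Spec\OO_R(\B H)$ gives a homomorphism $\phi:\widehat H\to\G^\heartsuit(\kappa(x))$.
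Define its \emph{support} $\supp(x)\subset H$ to be the annihilator of $\ker\phi$.
Then $x$ lies in the closed subscheme $\Spec\OO_R(\B H_0)$ exactly when $\supp(x)\subset H_0$, so this agrees with the notion in \cite[\S3.1]{Tok}.
If a homomorphism $\alpha:H'\to H$ takes $x'$ to $x$, then $\phi=\phi'\circ\widehat\alpha$ over $\kappa(x')$.
Hence
\begin{equation}\label{eq:supp}
\supp(x)=\alpha(\supp(x')).
\end{equation}

\begin{definition}\label{def:family}
A \emph{family} $\F$ on an orbispace $X$ is a collection of homotopy classes of maps $t:\B H\to X$ with the following property.
For $\alpha:H'\to H$, the condition $t\in\F$ implies $t\circ\B\alpha\in\F$, and the converse holds if $\alpha$ is surjective.

We write $X_\F\subset X$ for the subpresheaf formed by the components in $\F$.
For any $t:\B H\to X$, we write $\F|_t$ for the family of subgroups $H_0\subset H$ with $t|_{\B H_0}\in\F$.
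Finally, $Z_R(\F)\subset|\G\{X\}|$ is the union of the images of $\Spec\OO_R(\B H)$ over all $t\in\F$.
\end{definition}

A family $\F$ of finite subgroups of $\Gamma$ gives a family on $X=Y\q\Gamma$, consisting of the maps whose homomorphism $H\to\Gamma$ has image in $\F$.
In this case $X_\F=(Y\times E\F)\q\Gamma$.

\begin{proposition}\label{prop:closed}
Let $\F$ be a family on an orbispace $X$ of finite type.
\begin{enumerate}
\item For each $t:\B H\to X$, the preimage of $Z_R(\F)$ in $\Spec\OO_R(\B H)$ is
\[Z_R(\F|_t)=\{x\mid\supp(x)\in\F|_t\}.\]
\item We have $Z_R(\F)=V(J)$ for a finitely generated ideal $J\subset\OO_R(X)$.
Its radical consists of the $y$ such that $t^*y$ is nilpotent for all $t\in\F$.
\item If $X=\B G$ and $\F$ is a family of subgroups of $G$, then $Z_R(\F)=V(I_\G(\F))$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:supp} and the definition of a family, the sets $\{x\mid\supp(x)\in\F|_t\}$ are compatible with taking preimages along maps over $X$.
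They are therefore the preimages of a single subset of the colimit $|\G\{X\}|$.
This subset contains the images of all $t\in\F$.
It is contained in their union, because every point comes from its support.
This proves (1).

Each $Z_R(\F|_t)$ is a finite union of closed subsets $\Spec\OO_R(\B H_0)$.
The ideals of these are finitely generated, being kernels of surjections between finitely generated projective $\pi_0R$-modules.
So $Z_R(\F|_t)$ is closed with quasi-compact complement.
By (1), $Z_R(\F)$ is closed, and by lemma \ref{lem:cover} its complement is quasi-compact.
Theorem \ref{thm:homeo} now gives $J$.
Its radical consists of the elements which vanish on $Z_R(\F)$, and this proves (2).

For (3), an element vanishes on $Z_R(\F)$ exactly when it is nilpotent on every abelian subgroup in $\F$.
By lemma \ref{lem:nil}, this means that it is nilpotent on every subgroup in $\F$.
Since $\F$ is finite, this in turn means that some power of it lies in $I_\G(\F)$.
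\end{proof}

\subsection{Family completion over affines}\label{ssec:affine}

\begin{theorem}\label{thm:affine}
Let $\F$ be a family of subgroups of a finite group $G$, and put $A=R(\G)_G$.
There is a finitely generated ideal $J\subset I_\G(\F)$ with $\sqrt J=\sqrt{I_\G(\F)}$.
Every such ideal is adapted to $\F$.
Consequently,
\[\RR(\EF)\otimes_{\Sp_G}\Mod_A(\Sp_G)\simeq\RR(I_\G(\F))\otimes_{\Mod_{A^G}(\Sp)}\Mod_A(\Sp_G).\]
\end{theorem}
\begin{proof}
To obtain $J$, take the ideal of proposition \ref{prop:closed} and replace its generators by suitable powers.
Now let $J=(x_1,\dots,x_r)$ be any ideal as in the statement, and let $H\notin\F$.
We must show that
\[\Phi^HK_1\simeq\Phi^HA\otimes_{A^H}K_1^H\]
vanishes.
If $H$ is nonabelian, then already $\Phi^HA=0$ by (T4).

Suppose that $H$ is abelian.
Let $H_0\subset H$ have prime index, and let $\F_0$ be the family of subgroups of $H_0$.
The Tate square of $\F_0$ is a pullback of $A^H$-modules
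\[\begin{array}{ccc}
A^H&\longrightarrow&(A\otimes\widetilde{E\F_0})^H\\
\downarrow&&\downarrow\\
(A^{H_0})^{h(H/H_0)}&\longrightarrow&(A^{H_0})^{t(H/H_0)}.
\end{array}\]
By (T3), the fibre of the left map and the lower right corner are $I_{H_0}$-local.
Hence so is the upper right corner, and so is $\Phi^HA$, which is an algebra over it.
Thus $\Phi^HA$ is local for the product $\mathfrak a$ of all the $I_{H_0}$.
(This locality is known; compare \cite[\S15]{GLP} and \cite[\S5]{BDL26}.)

Since $H\notin\F$, every member of $\F|_H$ lies in some $H_0$.
Proposition \ref{prop:closed} gives
\[V(J\cdot\pi_0A^H)=Z_R(\F|_H)\subset V(\mathfrak a).\]
The module $K_1^H$ is the Koszul complex of the $x_i$ on $A^H$, so it is $\mathfrak a$-nilpotent.
Its tensor product with the $\mathfrak a$-local module $\Phi^HA$ is therefore zero.
So $J$ is adapted, and lemma \ref{lem:criterion} finishes the proof.
\end{proof}

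\begin{theorem}\label{thm:orbi}
Let $\F$ be a family on an orbispace $X$ of finite type, and let $J$ be as in proposition \ref{prop:closed}(2).
For every orbispace $Y$ over $X$, the map $R_\G^Y\to R_\G^{Y\times_XX_\F}$ exhibits its target as the $J$-completion of its source.
\end{theorem}
\begin{proof}
The assertion is that the target is $J$-complete and the fibre is $J$-local.
Both conditions are closed under limits of $R_\G^X$-modules.
Since colimits of orbispaces are universal, source and target both take colimits in $Y$ to limits.
So we may assume that $Y\to X$ is a map $t:\B H\to X$ with $H$ abelian.

Then $Y\times_XX_\F=E(\F|_t)\q H$.
By proposition \ref{prop:closed}, the ideal generated by $t^*J$ has the same radical as $I_\G(\F|_t)$.
Apply theorem \ref{thm:affine} to $H$, the family $\F|_t$, and the unit module, and take $H$-fixed points.
\end{proof}

\begin{lemma}\label{lem:fg}
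If $R$ is noetherian and $Y$ is a finite proper $\Gamma$-CW complex, then each $\pi_jR_\G^{Y\q\Gamma}$ is finitely generated over $\pi_0R$.
\end{lemma}
\begin{proof}
This is essentially in \cite[\S4.7]{Ell3}; here is a short argument.
Induction over cells reduces us to $R_\G^{\B G}$ for $G$ finite.
Let $\F$ be the family of abelian subgroups of $G$.
By (T4) and lemma \ref{lem:exponent}(1), $R_\G^{\B G}$ is a retract of $R_\G^{E_e\F\q G}$ for some $e$.
The latter is built from finitely many shifts of finite flat $R$-modules, by (T1).
\end{proof}

\begin{theorem}\label{thm:filtered}
Let $A$ and $J$ be as in theorem \ref{thm:affine}, and put $I=I_\G(\F)$.
The maps $P_n\to P_n\otimes_AK_n\leftarrow K_n$ have linearly null fibres.
If $R$ is noetherian, then for every finite $G$-CW complex $Y$ and every $j$,
\[\{A_G^j(Y)/I^nA_G^j(Y)\}_n\longrightarrow\{A_G^j(Y\times E_n\F)\}_n\]
is a linear pro-isomorphism, and $A_G^j(Y)^\wedge_I\cong A_G^j(Y\times E\F)$.
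\end{theorem}
\begin{proof}
The first assertion is proposition \ref{prop:towers}.
For the second, lemma \ref{lem:fg} lets us apply proposition \ref{prop:progroups} to $N=\map(Y_+,A)$.
The towers on the left have surjective transition maps, so the last assertion follows from the Milnor sequence.
\end{proof}

\begin{remark}\label{rmk:sharp}
Put $V=A_G^j(Y)$ and $F^nV=\ker(V\to A_G^j(Y\times E_n\F))$.
For noetherian $R$, the theorem gives a constant $c$ with
\[F^{cn}V\subset I^nV\subset F^nV\qquad\text{for all }n.\]
If $F^mV\subset I^nV$ for some $m<n$, then $I^mV=I^nV$.
So no sublinear bound is possible unless the $I$-adic filtration is eventually constant.

The pro-isomorphism can fail for non-noetherian $R$.
Take the trivial square-zero extension $R=\KU\oplus\KU/p^\infty$, with $\G=\mu_{\PP^\infty}$, $G=C_p$, $\F=\{e\}$, and $Y=*$.
Then $A_G^*(*)$ is even, so pro-isomorphisms in all degrees would force $R^{-1}(BC_p)=0$.
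But the cofibre sequence $\KU\to\KU[1/p]\to\KU/p^\infty$ shows that this group contains $\widetilde{\KU}{}^0(BC_p)\neq0$.
\end{remark}

Theorem \ref{thm:orbi} also yields a tempered analogue of the theorem of L\"uck and Oliver.

\begin{corollary}
Let $R$ be noetherian, $\Gamma$ a discrete group, $Y$ a finite proper $\Gamma$-CW complex, and $\F$ a family of finite subgroups.
Let $I\subset\OO_R(Y\q\Gamma)$ be the ideal of elements which restrict to zero along all maps $\Gamma/H\to Y$ with $H\in\F$.
Then for all $j$,
\[\bigl(\pi_jR_\G^{Y\q\Gamma}\bigr)^\wedge_I\cong\pi_jR_\G^{(Y\times E\F)\q\Gamma}.\]
\end{corollary}
\begin{proof}
Up to homotopy, each map $\Gamma/H\to Y$ factors through one of the finitely many $0$-cells.
So $I$ is an intersection of finitely many kernels, and $V(I)=Z_R(\F)$ as in proposition \ref{prop:closed}(3).
By lemma \ref{lem:fg}, the homotopy groups of $R_\G^{Y\q\Gamma}$ are finitely generated over the noetherian ring $\OO_R(Y\q\Gamma)$.
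The argument for \eqref{eq:edge} then shows that derived completion induces ordinary completion on them.
Now apply theorem \ref{thm:orbi}.
\end{proof}

\subsection{Family completion over stacks}\label{ssec:stacks}

Let $\G$ be an oriented $\PP$-divisible group over a stack $M$, and let $\F$ be a family of subgroups of a finite group $G$.
The stack $\G(\B G)$ is the relative spectrum of $\OO_M(\G)^G$.
Its pullback along a map $\Spec R\to M$ is $\Spec R_\G^{\B G}$.

We use two facts from \cite[\S2.5, app.~A]{Tok}.
Every open subset of the underlying space of a stack determines an open substack $U$.
If its inclusion $\iota$ is locally quasi-compact, then $\iota_*\OO_U$ is an idempotent algebra whose formation commutes with base change.
For the complement of $V(J)$ in an affine, with $J$ finitely generated, this algebra is $L_J$.

\begin{theorem}\label{thm:stack}
For every stack $M$, the subset $V_\G(\F)\subset|\G(\B G)|$ is closed, and its preimage over any $\Spec R\to M$ is $Z_R(\F)$.
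The complementary open immersion $\iota:U\to\G(\B G)$ is locally quasi-compact.
The base changes of $\RR(\iota_*\OO_U)$ and $\RR(\EF)$ to $\Mod_{\OO_M(\G)_G}(\Sp_G\otimes\QCoh(M))$ are equivalent.
\end{theorem}
\begin{proof}
Let $\Spec R'\to\Spec R$ be any map over $M$.
We claim that the preimage of $Z_R(\F)$ in $\Spec\OO_{R'}(\B G)$ is $Z_{R'}(\F)$.
By theorem \ref{thm:homeo} for $R'$, we can check this on $\Spec\OO_{R'}(\B H)$ for abelian $H\subset G$.
There it follows from proposition \ref{prop:closed}(1), because the support of a point is unchanged by extending its field of definition.

Write $M=\colim_i\Spec R_i$.
Colimits of stacks are universal and are preserved by $|-|$, so $|\G(\B G)|=\colim_i\Spec\OO_{R_i}(\B G)$.
By the claim, the $Z_{R_i}(\F)$ are the preimages of a single closed subset, namely the union of their images.
Theorem \ref{thm:homeo}, applied to each $\B H$, shows that $Z_{R_i}(\F)$ is the union of the images of $\Spec\OO_{R_i}(\B H)$ over all $H\in\F$, abelian or not.
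So this closed subset is $V_\G(\F)$.
An arbitrary map $\Spec R\to M$ factors fpqc-locally through the $\Spec R_i$, so the claim also identifies the preimage over $\Spec R$.

By proposition \ref{prop:closed}(2), $\iota$ is quasi-compact over each $\Spec R_i$.
There $\iota_*\OO_U$ pulls back to $L_{J_i}$, where $V(J_i)=Z_{R_i}(\F)$.
By theorem \ref{thm:affine}, the two recollements agree in each $\Mod_{R_i(\G)_G}(\Sp_G)$.
The pullback functors to these categories are symmetric monoidal and jointly conservative.
\end{proof}

Suppose now that $M$ is $0$-affine.
Put $B=\Gamma(M,\OO)$, and let $A\in\CAlg(\Sp_G)$ be the global sections of $\OO_M(\G)_G$.
Then $\QCoh(\G(\B G))\simeq\Mod_{A^G}$, and $R\otimes_BA\simeq R(\G)_G$ for every $\Spec R\to M$.
Tokic's question is whether $\RR(\iota_*\OO_U)$ has the form $\RR(J)$ for a finitely generated ideal $J\subset\pi_0A^G$.

\begin{theorem}\label{thm:quotient}
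Let $M$ be $0$-affine.
Suppose that $s_1,\dots,s_m\in\pi_0B$ generate the unit ideal, and that $M[s_i^{-1}]\simeq(\Spec R_i)\q\Delta_i$ for finite groups $\Delta_i$.
\begin{enumerate}
\item There is a finitely generated ideal $J\subset\pi_0A^G$, adapted to $\F$, with $\sqrt J=\sqrt{I_A(\F)}$ and $\RR(J)\simeq\RR(\iota_*\OO_U)$.
\item Suppose also that each $R_i$ is noetherian and each $\pi_0R_i$ is a finitely generated ring.
Then $\pi_0A^G$ is noetherian, and all conclusions of theorem \ref{thm:filtered} hold for $A$ and $I_A(\F)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $i$ and drop it from the notation.
We have $\Mod_{B[s^{-1}]}\simeq\QCoh(M[s^{-1}])\simeq(\Mod_R)^{h\Delta}$.
In particular the unit $R$ of the last category is compact.
It is the colimit of the $R\otimes E_+$, where $E$ runs over the finite skeleta of $E\Delta$, so it is a retract of one of them.
Consequently every algebra $C$ in $(\Mod_R)^{h\Delta}$ lies in the thick subcategory generated by $C\otimes\Delta_+$.
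For commutative $C$ this has two consequences.
\begin{itemize}
\item[(a)] The $B[s^{-1}]$-module $C^{h\Delta}$ lies in the thick subcategory generated by $C$.
\item[(b)] The map $\pi_0C^{h\Delta}\to(\pi_0C)^\Delta$ has nilpotent kernel, and each element of its target has a power in the image.
\end{itemize}
Statement (b) is an instance of the results of \cite{MNN19}.
The homotopy fixed point spectral sequence has a horizontal vanishing line on a finite page, which makes the kernel nilpotent.
Its positive filtrations are killed by $|\Delta|$.
So by the Leibniz rule, raising an invariant class to the power $|\Delta|$ makes it survive one more page.

Take $C=R_\G^{\B G}$, so that $C^{h\Delta}=A^G[s^{-1}]$.
The closed set $Z_R(\F)=V(x_1,\dots,x_r)$ is $\Delta$-stable.
It is therefore also cut out by the non-leading coefficients of the polynomials $\prod_{\delta\in\Delta}(u-\delta x_a)$, for $1\leq a\leq r$.
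These coefficients are invariant.
By (b), suitable powers of them lift to $\pi_0A^G[s^{-1}]$.

For $H\in\F$, these lifts restrict to nilpotent elements of $\OO_R(\B H)$.
By (b) for $R_\G^{\B H}$, they restrict to nilpotent elements of $\pi_0A^H[s^{-1}]$.
Taking further powers and clearing denominators, we obtain finitely many elements of $I_A(\F)$ whose images cut out $Z_R(\F)$.

Let $J$ be generated by the elements so obtained for all $i$.
Every element of $I_A(\F)$ vanishes on every $Z_{R_i}(\F)$.
Thus $V(J)$ and $V(I_A(\F))$ both have preimage $Z_{R_i}(\F)$ in $\Spec\OO_{R_i}(\B G)$.
By (b), the map $\pi_0A^G[s_i^{-1}]\to\OO_{R_i}(\B G)$ is integral with nilpotent kernel, and so is surjective on spectra.
Hence $\sqrt J=\sqrt{I_A(\F)}$.
The remaining assertions of (1) can be checked after applying the jointly conservative functors $R_i\otimes_B-$.
There they follow from theorems \ref{thm:affine} and \ref{thm:stack}.

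For (2), again fix $i$.
By (b), the finitely generated ring $\pi_0R$ is integral over $\pi_0B[s^{-1}]$.
It is therefore finite over some finitely generated subring $S_0\subset\pi_0B[s^{-1}]$.
For a finite $G$-CW complex $Y$, apply (a) and lemma \ref{lem:fg} to $C=R_\G^{Y\q G}$.
We find that each $A_G^j(Y)[s^{-1}]$ is finitely generated over the noetherian ring $S_0$.
Since the $s_i$ generate the unit ideal, $\pi_0A^G$ is noetherian and each $A_G^j(Y)$ is finitely generated over it.
Propositions \ref{prop:towers} and \ref{prop:progroups} now apply.
\end{proof}

As in \cite{Tok}, let $\TMF_G$ be the spectrum $A$ associated to the torsion of the universal oriented elliptic curve.

\begin{corollary}\label{cor:tmf}
Let $G$ be a finite group, $\F$ a family, and $I=I_{\TMF_G}(\F)$.
The ring $\pi_0\TMF^G$ is noetherian, and $\RR(I)$ agrees with $\RR(\EF)$ on $\TMF_G$-modules.
For every finite $G$-CW complex $Y$ and every $j$, the map
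\[\{\TMF_G^j(Y)/I^n\TMF_G^j(Y)\}_n\longrightarrow\{\TMF_G^j(Y\times E_n\F)\}_n\]
is a linear pro-isomorphism, and $\TMF_G^j(Y)^\wedge_I\cong\TMF_G^j(Y\times E\F)$.
\end{corollary}
\begin{proof}
The stack $M=\mathrm M^{\mathrm{or}}_{\mathrm{Ell}}$ is $0$-affine by \cite[thm.~7.2]{MM}.
For $n=3,4$, the moduli problem of elliptic curves with full level $n$ structure is an affine scheme of finite type over $\Z$.
Hence $M[1/n]\simeq\Spec\TMF(n)\q\mathrm{GL}_2(\Z/n)$, where $\TMF(n)$ is even and weakly periodic, and so noetherian.
Apply theorem \ref{thm:quotient} with $s_1=3$ and $s_2=4$, and then lemma \ref{lem:criterion}.
\end{proof}

Some hypothesis beyond $0$-affineness is needed in theorem \ref{thm:quotient}.

\begin{theorem}\label{thm:counter}
Let $p$ be a prime, $G=C_p$, and $\F=\{e\}$.
There is a $0$-affine stack $M$, glued from two noetherian affines along an affine open, with an oriented $\PP$-divisible group $\G$ having the following property.
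The ring $\pi_0A^G$ is noetherian, but no ideal $J\subset\pi_0A^G$ satisfies $\RR(J)\simeq\RR(\iota_*\OO_U)$.
Likewise, no ideal satisfies $\RR(J)\simeq\RR(A\otimes\EF)$ on $\Mod_A(\Sp_G)$.
\end{theorem}

\appendix

\section{Some spectral algebraic geometry of Shimura curves}\label{sec:shimura}

We prove theorem \ref{thm:counter}.
Let $k=\overline{\mathbb F}_p$ and $W=W(k)$.
Choose an indefinite quaternion division algebra over $\Q$ which is split at $p$, and a sufficiently small level prime to $p$.
Let $\X$ be a connected component of the resulting Shimura curve over $W$.
We use the following standard facts.

\begin{itemize}
\item[(S1)] The scheme $\X$ is a smooth projective curve over $W$, of genus at least two, with connected special fibre $\X_k$.
It carries a $p$-divisible group $\G_0$ of height two and dimension one, which is a universal deformation at every point of $\X(k)$.
The line bundle $\omega$ of invariant differentials of $\G_0$ satisfies $\omega^{2}\cong\Omega^1_{\X/W}$.
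See \cite{Buz} and \cite[\S2]{HL}.
\item[(S2)] By Lurie's theorem, the $p$-adic completion $\widehat\X$ carries a sheaf $\widehat\OO$ of $\einfty$-rings.
On affine opens its odd homotopy vanishes, and $\pi_{2j}\widehat\OO=\omega^j$.
These rings are constructed as orientation classifiers of universal spectral deformations, so they carry compatible oriented $p$-divisible groups lifting $\G_0$.
See \cite[\S6]{Ell2} and \cite{Dav}.
\end{itemize}

By (S1), $\omega$ has positive degree and is ample.
The Hasse invariant is a section of $\omega^{p-1}$ on $\X_k$, so it has a zero.
It is not identically zero, because the universal deformation is generically ordinary.
Thus $\X_k$ has both supersingular and ordinary points.

To obtain a stack of the required kind, we algebraize (S2).

\begin{construction}
Regard the groups in (S2) as $\PP$-divisible groups with trivial $\ell$-primary part for $\ell\neq p$.
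They are oriented, since these primes $\ell$ are invertible.
For $\B H\in\Glo$, their tempered cohomology rings form a sheaf on $\widehat\X$.
Let $B(H)$ be its global sections, and put $B=B(e)$.

Let $\mathcal A_H$ be the finite locally free $\OO_\X$-algebra of functions on $\Hom(\widehat H,\G_0)$.
The Mayer--Vietoris sequence for a cover by two affines, together with the theorem on formal functions, gives
\[\pi_{2j}B(H)=H^0(\X,\omega^j\otimes\mathcal A_H),\qquad\pi_{2j-1}B(H)=H^1(\X,\omega^j\otimes\mathcal A_H).\]

For $d$ large, choose $s_1,s_2\in H^0(\X,\omega^d)=\pi_{2d}B$ without common zeros.
To do so, choose such a pair on the curve $\X_k$ and lift it using Serre vanishing.
The lifts have no common zero, by properness.
Put $s_{12}=s_1s_2$.
For $i\in\{1,2,12\}$, let $\X_i\subset\X$ be the affine open where $s_i$ is invertible, and put
\[R_i(H)=B(H)[s_i^{-1}],\qquad R_i=R_i(e),\qquad M=\Spec R_1\amalg_{\Spec R_{12}}\Spec R_2.\]
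\end{construction}

\begin{lemma}\label{lem:shimura}
The rings $R_i$ are noetherian, the two gluing maps are Zariski open immersions, and $M$ is $0$-affine with global sections $B$.
There is an oriented $\PP$-divisible group $\G$ over $M$ with $(R_i)_\G^{\B H}=R_i(H)$ and $A^H=B(H)$ for abelian $H$.
\end{lemma}
\begin{proof}
Inverting $s_i$ replaces cohomology on $\X$ by cohomology on the affine $\X_i$.
So $R_i(H)$ is even, with $\pi_{2j}R_i(H)=H^0(\X_i,\omega^j\otimes\mathcal A_H)$.
This proves the first two assertions, and shows that $R_i(H)$ is finite flat over $R_i$.

The Koszul complex $B/(s_1,s_2)$ is zero, since it is the global sections of a sheaf which vanishes on $\widehat\X_1$ and $\widehat\X_2$.
Hence every $B$-module $N$ is the pullback of $N[s_1^{-1}]\to N[s_{12}^{-1}]\leftarrow N[s_2^{-1}]$.
Conversely, given modules $N_i$ over the $R_i$ which agree after inverting $s_{12}$, localizing $N_1\times_{N_{12}}N_2$ at $s_i$ recovers $N_i$.
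Thus
\[\Mod_B\simeq\Mod_{R_1}\times_{\Mod_{R_{12}}}\Mod_{R_2}=\QCoh(M).\]

By \cite[\S3.5]{Ell3}, a preoriented $\PP$-divisible group over $R_i$ is the same as a functor $\Glo^{\mathrm{op}}\to\CAlg_{R_i}$ whose restriction along $H\mapsto\B H$ defines a $\PP$-divisible group.
For a functor with finite flat values, the conditions for this can be checked on $\pi_0$.
The functor $\B H\mapsto R_i(H)$ satisfies them, since on $\pi_0$ it gives $\G_0|_{\X_i}$.

Being an orientation is tested after completing at each prime \cite[\S\S2.5--2.6]{Ell3}.
The completions at $\ell\neq p$ are zero.
By the formula for the homotopy groups, $p$-completing the functor $R_i(-)$ recovers the functor of the oriented group of (S2) over $\widehat\X_i$.
So our groups are oriented.
They are compatible over $R_{12}$ by construction, and hence define $\G$ over $M$.
Finally, $A^H=R_1(H)\times_{R_{12}(H)}R_2(H)=B(H)$.
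\end{proof}

\begin{proof}[Proof of theorem \ref{thm:counter}]
Take $M$ and $\G$ from lemma \ref{lem:shimura}.
The ring $\pi_0A^{C_p}=H^0(\G_0[p],\OO)$ is finite over $W$, so it is noetherian.
The space $|\G(\B C_p)|$ is that of the scheme $\G_0[p]$, and $V_\G(\{e\})$ is its zero section.

Over a noetherian $\einfty$-ring $S$, the idempotent algebra $L_J$ determines $V(J)$.
Namely, $V(J)$ is the set of primes $\mathfrak q$ at which $S\to L_J$ is not an equivalence.
The map is certainly an equivalence at $\mathfrak q\notin V(J)$.
At $\mathfrak q\in V(J)$, repeated use of Nakayama's lemma gives $(K_1)_{\mathfrak q}\neq0$, whereas $L_J\otimes_SK_1=0$.

Suppose that $\RR(J)\simeq\RR(\iota_*\OO_U)$.
Applying this observation to $S=R_i(C_p)$, we find that the elements of $J$ cut out the zero section of $\G_0[p]$ as a set.

Let $Y$ be the special fibre of $\G_0[p]$.
It is finite flat over the connected curve $\X_k$, so each of its connected components surjects onto $\X_k$.
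Its fibre over a supersingular point has only one point.
Hence $Y$ is connected.
It is also proper over $k$, so every global function is constant on $Y_{\mathrm{red}}$.
The common vanishing locus of $J$ in $Y$ is therefore empty or all of $Y$.
But the zero section meets $Y$, and it misses the nonzero $p$-torsion points over the ordinary locus.
This is a contradiction.

Finally, the symmetric monoidal functor $\Mod_{A^G}\to\Mod_A(\Sp_G)$ is fully faithful, because the unit of its target is compact.
By theorem \ref{thm:stack}, an equivalence $\RR(J)\simeq\RR(A\otimes\EF)$ would therefore imply $\RR(J)\simeq\RR(\iota_*\OO_U)$, which we have just excluded.
\end{proof}

\end{document}
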